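\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Conjugacy Classes and Independent Entries]{The conjugacy class of
$gg^{\tau}$ for matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
With $\tau$ the inverse transpose automorphism of $GL(n,q)$, Fulman and
Guralnick found a product formula for the chance that $gg^{\tau}$ has a given
rational canonical form when $g$ is uniform. It is shown here that uniformity
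is not needed. Draw the entries of $g$ independently from a fixed nonconstant
distribution, and condition on invertibility. Then the formula holds with
exponentially small relative error, for every canonical form with at most $cn$
invariant factors, if and only if the distribution is not supported on an
affine image of a proper subfield. The range $cn$ is optimal up to the
constant. More generally, the asymptotic probability of each individual
congruence class is found, over any finite commutative ring and for entries
which need not be identically distributed. The proof uses character sums and
entropy.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $R$ be a finite commutative ring, for instance the field $F_q$. Write $g^T$
for the transpose of a matrix $g$, and put $g^{\tau}=(g^T)^{-1}$ for
$g \in GL(n,R)$. The matrices $xgx^T$ with $x \in GL(n,R)$ are said to be
congruent to $g$, and $O_g$ is the stabilizer of $g$ in this action. Congruence
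classes of invertible matrices correspond to conjugacy classes in the coset
$GL(n,R)\tau$. The congruence class of $g$ determines the conjugacy class of
$gg^{\tau}=(g\tau)^2$.

The equation $gg^{\tau}=h$ in $GL(n,q)$ was studied by Gow \cite{Go} and
Macdonald \cite{M} in connection with the sum of the character degrees, which
is the case $h=1$. Fulman and Guralnick \cite{FG} counted the solutions for all
$h$. Their theorem says that for $g$ uniform in $GL(n,q)$, each rational
canonical form $\{\lambda_{\phi}\}$ which can occur for $gg^{\tau}$ does so
with probability $\prod_{\phi} 1/B(\phi,\lambda_{\phi})$. The explicit factors
$B$ are recalled in Section \ref{main}. Thiem and Vinroot \cite{TV} proved an
analog for unitary groups in odd characteristic. These arguments use character
theory or orbit counting, and so need $g$ to range over a group.

The main result of this paper is that the formula hardly depends on how $g$ is
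chosen. Let the entries of $g$ be independent copies of a nonconstant random
element $\xi$ of $F_q$. We prove that
\begin{equation} \label{headline}
\Prob\left( gg^{\tau} \mbox{ has canonical form } \{\lambda_{\phi}\} \mid
g \in GL(n,q) \right) = \frac{1+O(e^{-cn})}{\prod_{\phi} B(\phi,\lambda_{\phi})}
\end{equation}
for all such forms in which each $\lambda_{\phi}$ has at most $cn$ parts, if
and only if $\xi$ is not supported on an affine image of a proper subfield.
Over a prime field this is no restriction at all, so for example
(\ref{headline}) enumerates the $0,1$ matrices with $gg^{\tau}$ conjugate to a
given $h$. Note that the error is relative, although the main term is
exponentially small. A bound on the number of parts is needed, since
(\ref{headline}) fails at $h=1$ for every nonuniform $\xi$.

In fact we prove a finer statement over every finite commutative ring
(Theorem \ref{rings}). If the entries are independent and suitably
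nondegenerate, then conditionally on being invertible, $g$ is congruent to a
given $a$ with probability $(1+O(e^{-cn}))/|O_a|$. The only condition on $a$ is
that the eigenspaces of $aa^{\tau}$ modulo each maximal ideal have dimension at
most $cn$. No classification of bilinear forms is used, and characteristic $2$
needs no separate treatment. The formula of \cite{FG} enters only to evaluate
the main term over a field. Throughout, the ring and the nondegeneracy
parameter are fixed, and the constant $c$ is not made explicit.

There is a large literature on nonuniform random matrices over finite rings.
The chance of invertibility was treated by Charlap, Rees and Robbins \cite{CRR}
and by Kahn and Koml\'os \cite{KK}, in whose work the subfield condition
appears. Wood \cite{W1}, \cite{W2} proved universality for cokernels of
symmetric and of general integer matrices, and Lvov \cite{L} considered finite
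local rings. Eigenvalues and prescribed factors of the characteristic
polynomial are studied in \cite{LMN}, \cite{E} and \cite{FJSS}. Closest to our
question are the papers of Cheong and Yu \cite{CY} and Shen \cite{S1},
\cite{S2}. They give the limit law of $\lambda_{\phi}(g)$ for a fixed finite
set of polynomials $\phi$, in \cite{S2} even for very sparse $g$. Those results
concern $g$ itself, and they see a part of its canonical form which is
typically of bounded size. In (\ref{headline}) all of the partitions are
prescribed at once.

The proof expands the indicator function of a congruence class in additive
characters, which may be viewed as matrices. Characters of small rank are
handled by estimating quadratic character sums. This part is in the spirit of
the moment computations of \cite{W1}, with ranks up to a small multiple of $n$.
For characters of large rank we follow the general plan of Bourgain and Gamburd
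\cite{BG}: first show that a distribution has nearly full entropy, then finish
with a second moment bound. The entropy estimate is the main step. It is proved
by deleting one row and column at a time, and it uses the theorem of Gowers,
Green, Manners and Tao \cite{GGMT} on Marton's conjecture.

The sections are arranged as follows. Section \ref{prelim} states the
hypothesis on the entries and collects elementary lemmas. Section \ref{sums}
estimates the character sums. Section \ref{entropy} proves an entropy increment
for random linear maps. Section \ref{fixing} uses it to bound the probability
of small invariant sets. Section \ref{main} proves the main theorems, and
Section \ref{examples} gives applications to symplectic groups and
derangements.

\section{Preliminaries on Spread Entries} \label{prelim}

This section fixes notation. Let $R \neq 0$ be a finite commutative ring and
let $0<\epsilon<1$. Let $\Gamma$ be an additive subgroup of $R$ which contains
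$1$ and generates $R$ as a ring. Call a random element $\xi$ of $R$
{\it spread} if
\[ |\E \chi(\xi)| \leq 1-\epsilon \]
for every additive character $\chi$ of $R$ which is nontrivial on $\Gamma$. A
random vector or matrix is spread if its entries are independent and spread.

The positive constants $c,C$ may change from line to line. Unless otherwise
stated, they and all implied constants depend only on $R,\Gamma,\epsilon$.
Logarithms without a subscript are to base $|R|$, and $[n]=\{1,\dots,n\}$.

The second part of the next lemma is a form of an observation of Odlyzko
\cite{O}.

\begin{lemma} \label{spread}
\begin{enumerate}
\item A spread element lies in a given coset of a maximal ideal with
probability at most $1-\epsilon/2$.
\item A spread vector lies in a given coset of a submodule $N$ of $R^m$ with
probability at most $(1-\epsilon/2)^{m-\log|N|}$.
\item There is $N_0=O(1)$ such that the sum of $N_0$ independent copies of a
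spread element takes each value in some coset of $\Gamma$ with probability at
least $1/(2|R|)$.
\end{enumerate}
\end{lemma}

\begin{proof} For the first part choose $\chi$ trivial on the ideal with
$\chi(1) \neq 1$. If the coset has probability $p$, then
$|\E\chi(\xi)| \geq 2p-1$.

For the second, let $I_j$ be the ideal of $j$th coordinates of those vectors of
$N$ whose earlier coordinates vanish. Since $|N|=\prod |I_j|$, at least
$m-\log|N|$ of these ideals are proper. Now reveal the coordinates in order.

For the third, Fourier inversion shows that the law of the sum is within
$(1-\epsilon)^{N_0}$ of a $\Gamma$-periodic function with average $1/|R|$.
\end{proof}

\begin{lemma} \label{coset} Let $G$ be an abelian group of order at most $|R|$.
Let $y$ be uniform in a coset of a subgroup $V$ of $G^m$, and let $k(y)$ be the
number of nonidentity coordinates of $y$. Then
$\E(1-\epsilon)^{k(y)} \leq |V|^{-c}$.
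\end{lemma}

\begin{proof} As in the last proof, at least $\log|V|$ coordinates are, given
the earlier ones, uniform on a coset of a nontrivial subgroup. Each contributes
a factor at most $1-\epsilon/2$.
\end{proof}

For an additive subgroup $A$ of an $R$-module and $t \in R$, write
$t^{-1}A=\{x: tx \in A\}$.

\begin{lemma} \label{subring} Let $A$ be an additive subgroup of a finite
$R$-module. Suppose that $[A:A \cap t^{-1}A] \leq k$ for all $t \in \Gamma$.
Then $A$ has index at most $k^C$ in a submodule, and contains a submodule of
index at most $k^C$.
\end{lemma}

\begin{proof} Put $\iota(t)=[A:A \cap t^{-1}A]=[A+tA:A]$. Both $\iota(s+t)$ and
$\iota(st)$ are at most $\iota(s)\iota(t)$. As $\Gamma$ generates $R$, this
gives $\iota(t) \leq k^C$ for all $t \in R$. The submodules $\sum_t tA$ and
$\bigcap_t t^{-1}A$ then have the stated properties.
\end{proof}

For $g \in \Mat(n,R)$, let $r(g)$ be the largest corank of $g-\alpha g^T$
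modulo $\m$. Here $\m$ runs over the maximal ideals and $\alpha$ over the
algebraic closure of $R/\m$. If $R$ is a field and $g$ is invertible, $r(g)$ is
the number of invariant factors of $gg^{\tau}$.

\begin{lemma} \label{rg}
\begin{enumerate}
\item $|O_g| \leq |R|^{4nr(g)}$ for every $g \in \Mat(n,R)$.
\item If $g$ is spread, then $\Prob(r(g) \geq k) \leq e^{O(n)-ck^2}$.
\end{enumerate}
\end{lemma}

\begin{proof} Write $r=r(g)$. The map $x \mapsto (x,x^{\tau})$ embeds $O_g$ in
the set of solutions of the linear system $xg=gy$, $xg^T=g^Ty$. Using a
composition series of $R$, it suffices to show that over each residue field the
solution space has dimension at most $4nr$.

Choose $e$ of rank at most $r$ with $g+e$ invertible. The solutions with
$xe=ey=0$ have codimension at most $2nr$. For these, $x$ determines $y$ and
commutes with $g^T(g+e)^{-1}$. The eigenspaces of this matrix have dimension at
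most $2r$, so its centralizer has dimension at most $2nr$. This proves the
first part.

For the second, fix $\m$ and $\alpha$, and suppose that $g-\alpha g^T$ has
corank at least $2t$. Then some set $J$ of $t$ rows lies in the span of the
other rows. The block indexed by $J^c \times J^c$ has corank at least $t$, and
each row of the $J \times J^c$ block lies in its row space. Condition on all
$g_{ij}$ except those with $i \in J$, $j \notin J$. In each of these $t$ rows,
some $t$ entries are then determined by the others. So the event has
probability at most $2^n(1-\epsilon/2)^{t^2}$.

If $\alpha$ has degree greater than $n$ over $R/\m$, then minors vanishing at
$\alpha$ vanish identically, and $\alpha$ may be replaced by $0$. Thus only
$e^{O(n)}$ pairs $(\m,\alpha)$ need be considered.
\end{proof}

\section{Character Sums over Congruence Orbits} \label{sums}

This section contains the Fourier estimates. A character $Y$ of the additive
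group $\Mat(n,R)$ is a matrix $(Y_{ij})$ of characters of $R$. The weight $\wt$
of a matrix or vector of characters is the number of its entries which are
nontrivial on $\Gamma$. Congruence permutes the characters, and for an orbit
$\Omega$ we put
\[ \varphi_{\Omega}=\sum_{Y \in \Omega} Y. \]

A {\it pairing} on a finite $R$-module $M$ is a bi-additive map
$\beta: M \times M \rightarrow \mathbb{C}^*$ with $\beta(tx,y)=\beta(x,ty)$ for
$t \in R$. Call $x$ and $y$ orthogonal if $\beta(x,y)=\beta(y,x)=1$, and define
$A^{\perp}$ accordingly. A tuple $F \in M^n$ gives the character
\[ Y_F(g)=\prod_{i,j} \beta(g_{ij}F_i,F_j). \]
Conversely, a character $Y$ defines the pairing $Y(xy^T)$ on $R^n$. Let $M$ be
the quotient of $R^n$ by $(R^n)^{\perp}$. Then $M^{\perp}=0$ and $Y=Y_F$, where
$F$ is the image of the standard basis.

The pair $(M,\beta)$ depends up to isomorphism only on the orbit $\Omega$ of
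$Y$. We attach three numbers to it. The first is $w=|M|$. The second, $\rho$,
is the common index in $M$ of the left and right kernels of $\beta$. It is also
the order of the module generated by the rows of $Y$. The third, $d$, is the
maximum of $|A||B|$ over pairs of mutually orthogonal additive subgroups of
$M$.

\begin{lemma} \label{orbits}
\begin{enumerate}
\item $\rho \leq w \leq d \leq \rho^2$.
\item At least $cw^n$ tuples $F \in M^n$ generate $M$. If $F$ is uniform among
them, then $Y_F$ is uniform in $\Omega$.
\item $M$ has at most $w^{\log_2 w}$ submodules, and there are $w^{O(\log w)}$
orbits with a given $w$.
\item There is a submodule $A$ with $A \subseteq A^{\perp}$ and
$|A||A^{\perp}|=d$.
\end{enumerate}
\end{lemma}

\begin{proof} The first two inequalities are clear. Let $A,B$ be orthogonal,
and let the subscripts $l,r$ denote images modulo the left and right kernels.
Then $|A_l||B_r| \leq \rho$ and $|A_r||B_l| \leq \rho$. Also
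$|A| \leq |A_l||A_r|$, and likewise for $B$. Hence $d \leq \rho^2$.

The proportion of generating tuples is
$\prod_{\m} \prod_{0 \leq i<\dim M/\m M} (1-|R/\m|^{i-n})$. The group $GL(n,R)$
is transitive on them, by uniqueness of projective covers over each local
factor of $R$. This proves the second part.

The third part holds because each subgroup of $M$ has at most $\log_2 w$
additive generators. The action of $R$ and the pairing are determined by their
values on generators.

Finally choose orthogonal $A,B$ with $|A||B|=d$ and $|A|$ minimal. For
$t \in R$, the pairs
\[ (A+tA,\ B \cap t^{-1}B), \qquad (A \cap t^{-1}A,\ B+tB) \]
are orthogonal, and the product of the four orders is $d^2$. So both pairs
attain $d$, and minimality gives $tA \subseteq A$. The pair $(A \cap B,A+B)$
also attains $d$, so $A \subseteq B$. By maximality $B=A^{\perp}$.
\end{proof}

In the next lemma matrices act on tuples as on column vectors, and module maps
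act entrywise.

\begin{lemma} \label{solutions} Let $a \in GL(n,R)$, and let
$P,Q:V \rightarrow V'$ be maps of finite $R$-modules. The number of
$F \in V^n$ which generate $V$ and satisfy $P(aF)+Q(a^TF)=0$ is at most
$|V|^n|PV+QV|^{r(a)-n}$.
\end{lemma}

\begin{proof} If there is such an $F$, then $aF$ and $a^TF$ both generate $V$,
so $PV=QV$. We may assume that this module is $V'$. Put $h=aa^{\tau}$. It
suffices to show that
\[ h \otimes P+1 \otimes Q: R^n \otimes V \rightarrow R^n \otimes V' \]
has cokernel of order at most $|V'|^{r(a)}$.

By rational canonical form and Nakayama's lemma, $R^n$ is generated over $R[h]$
by $r(a)$ vectors $y_k$. Since $P$ is onto, $hy \otimes V'$ is contained in
$y \otimes V'$ modulo the image, for every $y$. So the cokernel is a quotient
of $\sum_k y_k \otimes V'$.
\end{proof}

\begin{prop} \label{gauss} If $a \in GL(n,R)$ and $w \geq 2$, then
\[ \frac{|\varphi_{\Omega}(a)|}{|\Omega|} \leq w^{O(r(a)+\log w)} d^{-n/2}. \]
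\end{prop}

\begin{proof} Write $r=r(a)$ and $\psi(F)=Y_F(a)$. Then
$\psi(F+E)=\psi(F)\psi(E)\langle F,E \rangle$, where
\[ \langle F,E \rangle=\prod_i \beta(E_i,(aF)_i) \, \beta((a^TF)_i,E_i) \]
is symmetric and bi-additive. For a submodule $V$, the condition
$\langle F,V^n \rangle=1$ reads $P(aF)+Q(a^TF)=0$. Here $Px=\beta(\cdot,x)$ and
$Qx=\beta(x,\cdot)$ are regarded as characters of $V$.

Take $A$ as in Lemma \ref{orbits}(4) and put $B=A^{\perp}$. The form
$\langle \, , \rangle$ descends to $G=(B/A)^n$, and we first bound its radical.
Consider the elements of $\Rad \, G$ whose entries generate a given submodule
$A'/A$. The images of $A'/A$ under $P$ and $Q$ span a group of characters of
$B$ of order $[B:A'^{\perp}]$. This is at least $[A':A]$, because
$|A'||A'^{\perp}| \leq d$. By Lemma \ref{solutions} there are at most $w^r$
such elements. Thus
\[ |\Rad \, G| \leq w^{r+\log_2 w}. \]

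For a submodule $N$, let $S(N)$ be the sum of $\psi(F)$ over those $F \in N^n$
whose images generate $M/B$. Put $A_0=N \cap A$ and $X=(N \cap B)^n$. Split
$S(N)$ into sums over cosets of $X$. Distinct cosets have distinct images
$\bar{F}$ in $(M/B)^n$.

Expanding the square shows that the sum over one coset has absolute value at
most $(|X||\Rad \, X|)^{1/2}$. Any subgroup $\bar{X}$ of $G$ satisfies
$|\bar{X}||\bar{X}^{\perp}| \leq |G||\Rad \, G|$. Applying this to the image of
$X$ bounds the sum over one coset by
\[ |A_0|^n [B:A]^{n/2} |\Rad \, G|^{1/2}. \]

For $E \in A_0^n$ one has $\psi(F+E)=\psi(F)\langle F,E \rangle$, and the last
factor depends only on $\bar{F}$ and $E$. So the sum over a coset vanishes
unless $\langle \bar{F},A_0^n \rangle=1$. Since $M^{\perp}=0$, the images of
$M/B$ under $P$ and $Q$ span all characters of $A_0$. By Lemma \ref{solutions},
at most $[M:B]^n|A_0|^{r-n}$ cosets contribute. Therefore
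\[ |S(N)| \leq w^{O(r+\log w)} [M:B]^n [B:A]^{n/2}
= w^{O(r+\log w)} w^n d^{-n/2}. \]

By M\"obius inversion in the lattice of submodules, the sum of $\psi(F)$ over
generating tuples is a linear combination of the $S(N)$. The coefficient of
$S(N)$ is zero unless $M/N$ is semisimple. In that case it is
$\pm \prod_{\m} |R/\m|^{k_{\m}(k_{\m}-1)/2}$, where $k_{\m}$ is the
multiplicity of $R/\m$ in $M/N$. This has absolute value at most
$w^{\log_2 w}$. Parts (2) and (3) of Lemma \ref{orbits} complete the proof.
\end{proof}

Next we count tuples of small weight. Call an additive subgroup $L$
{\it isotropic} if $\beta(tx,y)=1$ for all $t \in \Gamma$ and $x,y \in L$. The
idea of encoding a sparse matrix of small rank by a few of its rows and columns
appears in \cite{GRW}.

\begin{lemma} \label{cover} For each $\eta>0$ there is $\theta>0$ with the
following property. Let $M$ be a module with a pairing, and suppose that
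$2 \leq |M| \leq 2^{\theta n}$. Then the set of $F \in M^n$ with
$\wt(Y_F) \leq \theta n^2$ is covered by at most $|M|^{\eta n}$ sets, each a
coset of $L^n$ for some isotropic $L$.
\end{lemma}

\begin{proof} Let $\alpha>0$ be small and put
$t=\lceil \alpha^{-1} \log_2|M| \rceil$. Given $F$, choose $j_1,\dots,j_t$
independently and uniformly in $[n]$. Let $N$ be the additive group generated
by the $F_{j_k}$.

The chance that the $k$th sample enlarges the group is nonincreasing in $k$,
and these chances sum to at most $\log_2|M|$. So the expected number of $i$
with $F_i \notin N$ is at most $\alpha n$. Writing $Y=Y_F$, the expected number
of pairs $(i,k)$ with $Y_{ij_k}$ or $Y_{j_ki}$ nontrivial on $\Gamma$ is at
most $2\theta nt$. Fix a choice with at most $3\alpha n$ such indices and at
most $6\theta nt$ such pairs.

Record the elements $F_{j_k}$, the exceptional indices $i$ with their $F_i$, and
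the exceptional pairs with the restrictions of their two characters to
$\Gamma$. The record determines every $F_i$ modulo
\[ L=\{x \in N: \beta(sx,y)=\beta(sy,x)=1 \mbox{ for all }
s \in \Gamma,\ y \in N\}, \]
which is isotropic. With $h_2$ the binary entropy function, the number of
records is at most
\[ |M|^{t+3\alpha n} \, 2^{h_2(3\alpha)n} \, 2^{h_2(6\theta)nt} \,
|R|^{12\theta nt}. \]
Here $t \leq 2\theta n/\alpha$ and $2^t \leq |M|^{2/\alpha}$. The result
follows by choosing first $\alpha$ and then $\theta$ small enough.
\end{proof}

Let $g$ be spread and let $I_0 \subseteq [n]$. Write $g=g^0+g^1$, where $g^1$
consists of the entries in $I_0 \times I_0$ and $g^0$ of the other entries. For
a function $f$ on $\Mat(n,R)$ put
\[ \cE f(x)=\E f(x+g^1). \]

\begin{prop} \label{small} Let $0<\kappa \leq 1/2$ and
$|I_0|=K=\lfloor \kappa n \rfloor$. There are $c,\delta>0$, depending also on
$\kappa$, such that for large $n$ and $2 \leq w \leq 2^{\delta n}$,
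\[ \E|\cE\varphi_{\Omega}(g^0)|^2 \leq d^n w^{-2cn}. \]
\end{prop}

\begin{proof} Give $M \oplus M$ the pairing
$\beta^+((x,x'),(y,y'))=\beta(x,y)\overline{\beta(x',y')}$. An isotropic
subgroup of $M$ has order at most $d^{1/2}$. An isotropic subgroup $L$ of
$M \oplus M$ has order at most $d$. Indeed, the intersection $A_i$ of $L$ with
the $i$th summand is orthogonal to its $i$th projection $B_i$, and
$|L|=|A_1||B_2|=|A_2||B_1|$.

Expanding the square bounds the left side by
$\sum_{F,F'}(1-\epsilon)^{\omega}$, summed over pairs of generating tuples.
Here $\omega$ is the sum of three terms: the weights of $Y_F$ and of $Y_{F'}$
inside $I_0 \times I_0$, and the weight of $Y_F\overline{Y_{F'}}$ outside it.
Regard $G=(F,F')$ as a tuple in $M \oplus M$. Then $Y_G=Y_F\overline{Y_{F'}}$
and $\omega \geq \wt(Y_G)$.

Let $\eta>0$ be small and take $\theta$ from Lemma \ref{cover}. If $\delta$ is
small, the terms with $\omega>\theta K^2$ contribute at most
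$w^{2n}(1-\epsilon)^{\theta K^2} \leq 1$. For the other terms, apply Lemma
\ref{cover} to the restrictions of $F$ and $F'$ to $I_0$, and to the
restriction of $G$ to the complement of $I_0$. This gives at most $w^{2\eta n}$
triples of cosets. Also choose $J \subseteq [n]$ with $|J| \leq \log_2 w$ such
that the $F_j$, $j \in J$, generate $M$. For small $\delta$ there are at most
$w^{\eta n}$ choices of $J$, and $|J| \leq K/2$.

Fix the cosets and $J$. Then fix all entries of $F$ and $F'$ except the $F_i$
with $i \in I_0 \setminus J$. This can be done in at most
$d^{n-|I_0 \setminus J|/2}$ ways. Each remaining $F_i$ ranges over a coset of
an isotropic subgroup $L$ of $M$.

Let $L_1$ consist of the elements of $L$ orthogonal to all $F_j$ with
$j \in J$. Put $\zeta=[L:L_1]$ and $\xi=d/|L|^2$. From $\wt(Y_G)$ keep only the
positions $(i,j)$ and $(j,i)$ with $i \in I_0 \setminus J$ and $j \in J$. As
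$F_i$ varies, the values of $\beta^+$ in these positions run uniformly over a
coset of a group of order $\zeta$. Since $1 \in \Gamma$, Lemma \ref{coset}
bounds the sum over each $F_i$ by
\[ |L|\zeta^{-c} \leq d^{1/2}(\xi\zeta)^{-c}. \]

We claim that $\xi\zeta \geq w^{c}$. For $t \in \Gamma$ the groups $L$ and
$L+tL$ are orthogonal, so $[L+tL:L] \leq \xi$. Hence
$[L_1+tL_1:L_1] \leq \xi\zeta$. Any submodule contained in $L_1$ is orthogonal
to $M$, and so is zero. Lemma \ref{subring} now gives
$|L_1| \leq (\xi\zeta)^C$. The claim follows from
$w \leq d=\xi\zeta^2|L_1|^2$.

Altogether the sum is at most $1+d^n w^{3\eta n-c'K}$, where $c'>0$ does not
depend on $\eta$. Take $\eta=c'\kappa/6$ and recall that $d \geq w$.
\end{proof}

\begin{cor} \label{weights} There are $c,\delta>0$ such that for large $n$ and
$2 \leq w \leq 2^{\delta n}$,
\[ \sum_{Y \in \Omega}(1-\epsilon)^{\wt(Y)} \leq d^{n/2}w^{-cn}. \]
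\end{cor}

\begin{proof} Let each entry of $g$ be uniform on $\Gamma$ with probability
$\epsilon$, and zero otherwise. Then $g$ is spread, and the sum equals
$\E\varphi_{\Omega}(g)=\E \, \cE\varphi_{\Omega}(g^0)$. Apply Proposition
\ref{small} with $\kappa=1/2$.
\end{proof}

For large $w$ the following estimate will suffice.

\begin{lemma} \label{large} Let $0<\delta \leq \kappa \leq 1/2$ and
$|I_0|=\lfloor \kappa n \rfloor$. There is $c>0$, depending also on $\delta$,
such that for large $n$ and $w>2^{\delta n}$,
\[ \frac{1}{|\Omega|}\sum_{Y \in \Omega}|\E Y(g^1)|^2 \leq e^{-cn^2}. \]
\end{lemma}

\begin{proof} Choose disjoint $I_1,I_2 \subseteq I_0$ of size
$t=\lfloor \delta n/(4\log_2|R|) \rfloor$. Let $F$ be uniform in $M^n$, and let
$k$ be the number of $(i,j) \in I_1 \times I_2$ with $\beta(F_i,F_j) \neq 1$.
By Lemma \ref{orbits}(2) it suffices to bound $\E(1-\epsilon)^k$.

The characters $\beta(F_i,\cdot)$, $i \in I_1$, are independent and uniform in
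a group of order $\rho>2^{\delta n/2}$. Together they generate a group of order
at most $|R|^t \leq 2^{\delta n/4}$. So each lies in the group generated by its
predecessors with conditional probability at most $2^{-\delta n/4}$. Hence,
outside an event of probability at most $2^{t-\delta nt/8}$, they generate a
group of order at least $2^{t/2}$.

In that case the vectors $(\beta(F_i,F_j))_{i \in I_1}$, for $j \in I_2$, are
independent and uniform in a group of that order. By Lemma \ref{coset} the
conditional expectation is at most $2^{-ct^2}$.
\end{proof}

\section{An Entropy Increment} \label{entropy}

This section shows that a spread combination of the columns of a random
invertible matrix has more entropy than the columns are assumed to have. We
consider a sequence of random objects with $m \rightarrow \infty$, and
$o(\cdot)$ refers to this sequence. All random variables have finite range, and
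$H$ is Shannon entropy to base $|R|$.

For a law $\nu$ put
\[ \KL(X|W \, \| \, \nu)=\E \log \frac{\Prob(X|W)}{\nu(X)}. \]
This divergence is nonnegative and obeys the chain rule. It does not increase
if $W$ is replaced by a function of $W$, or if one map is applied to both $X$
and $\nu$. Two other standard inequalities are
\begin{eqnarray}
H(X) & \geq & -\log \max \nu-\KL(X \, \| \, \nu), \label{maxmass}\\
\E \log f(X) & \leq & \KL(X \, \| \, \nu)+\log \E_{\nu}f \qquad (f>0).
\label{jensen}
\end{eqnarray}
Taking $f=e^{ck^2}$ in the second gives the following fact, for a statistic $k$
with values in $\{0,\dots,\ell\}$ and $\ell \rightarrow \infty$:
\begin{equation} \label{tail}
\begin{array}{c}
\mbox{if } \nu(k \geq j) \leq e^{O(\ell)-cj^2} \mbox{ for all } j,
\mbox{ and } \KL(X \, \| \, \nu)=o(\ell^2),\\[2pt]
\mbox{then } \E k(X)=o(\ell).
\end{array}
\end{equation}

The Ruzsa distance between random elements of an abelian group is
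\[ \mathrm{d}[X;Y]=H(X'-Y')-H(X)/2-H(Y)/2, \]
where $X',Y'$ are independent copies of $X,Y$.

\begin{theorem} \label{pfr} {\rm (\cite[Theorem 1.3]{GGMT})} Let $X$ be a
random element of an abelian group annihilated by the integer $e \geq 2$. There
is a finite subgroup $\cH$, with uniform element $U_{\cH}$, such that
$\mathrm{d}[X;U_{\cH}] \leq Ce^3 \, \mathrm{d}[X;X]$. The constant $C$ is
absolute.
\end{theorem}

Note that $H(X-U_{\cH})=H(X \bmod \cH)+\log|\cH|$, and that this is at least
$H(X)$. It follows that both $H(X \bmod \cH)$ and $|H(X)-\log|\cH||$ are at
most $2\,\mathrm{d}[X;U_{\cH}]$.

For the rest of the section, $Z$ is a random element of $GL(m,R)$ and $W$ is
another random variable. Write $Z_J$ for the columns of $Z$ indexed by $J$.
Write $v_J$ for the part of a vector $v$ supported on $J$. We assume that there
are $s=s(m) \geq 0$ and $J_0 \subseteq [m]$ with $|J_0| \geq m/2$ such that
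\begin{equation} \label{slope}
H(Z_J|W) \geq |J|(m-s)-C_0(|J|^2+m) \qquad \mbox{for all } J \subseteq J_0.
\end{equation}
Here $C_0$ is any fixed constant. Adjoining a bounded number of random vectors
in $R^m$ to $W$ preserves (\ref{slope}), with a larger $C_0$. Put $\sigma=m-s$.

\begin{lemma} \label{noloss} Let $J \subseteq J_0$ have size $\ell$, where
$\ell \rightarrow \infty$ and $\ell=o(m)$. Let $\nu$ be a product law on $R^J$
whose factors give mass at most $1-\epsilon'$ to each coset of each maximal
ideal, with $\epsilon'>0$ fixed. If a random vector $v \in R^m$ satisfies
$\KL(v_J|Z,W,v_{J^c} \, \| \, \nu)=o(\ell)$, then
\[ H(Zv|W) \geq \sigma-o(m). \]
\end{lemma}

\begin{proof} Take $\ell$ copies of $v_J$, conditionally independent given
$(Z,W,v_{J^c})$. Let $V$ be the square matrix with these columns. Its
divergence from $\nu^{\ell}$ is $o(\ell^2)$.

If $V$ has corank at least $j$ modulo $\m$, then some $j$ columns lie in the
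span of the others, which has codimension at least $j$. Under $\nu^{\ell}$ this
has probability at most $2^{\ell}(1-\epsilon')^{j^2}$. So by (\ref{tail}) the
expected corank modulo each $\m$ is $o(\ell)$. By Nakayama's lemma we can
choose $k(V)$ further vectors, as a function of $V$, which together with the
columns of $V$ generate $R^J$, and with $\E k(V)=o(\ell)$.

Now $Z_J$ is determined by four things: $V$, the images of these $k(V)$
vectors, $Zv_{J^c}$, and the $\ell$ resulting copies of $Zv$. Hence
\[ H(Z_J|W) \leq \ell^2+o(\ell m)+m+\ell H(Zv|W). \]
Compare with (\ref{slope}) and divide by $\ell$.
\end{proof}

\begin{prop} \label{gain} There is $\gamma>0$, depending only on
$R,\Gamma,\epsilon$, with the following property. Let $\nu$ be the law of a
spread vector in $R^m$, and suppose that $\KL(u|Z,W \, \| \, \nu)=o(m)$. Then
\[ H(Zu|W) \geq m-(1-\gamma)s-o(m). \]
\end{prop}

\begin{proof} Choose $\ell \rightarrow \infty$ with $\ell=o(m)$ so that the
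given divergence is $o(\ell)$. Say that a random vector is {\it near} a law,
given some conditioning, if its conditional divergence from that law is
$o(\ell)$.

Put $\theta=\max(H(Zu|W)-\sigma,0)$. Call a quantity {\it small} if it is at
most $C\theta+o(m)$, with $C$ independent of $C_0$. Lemma \ref{noloss} gives
$H(Zu|W) \geq \sigma-o(m)$. So it suffices to show that $s$ is small.

{\it Step 1: finding a subgroup.} Choose $J \subseteq J_0$ of size $\ell$ and
put $Q=[m] \setminus J$. Set $X=Zu_J$ and $Y=Zu_Q$. Let $u'_J$ be a
conditionally independent copy of $u_J$ given $(Z,W,u_Q)$, and put
\[ W_1=(W,Zu'_J), \qquad W_2=(W_1,X). \]
By the chain rule, $(u_Q,u_J,u'_J)$ is near $\nu_Q \times \nu_J \times \nu_J$
given $(Z,W)$. So $u_J$ is near $\nu_J$ given $(Z,W_1)$, and $u_Q$ is near
$\nu_Q$ given $(Z,W_2)$. By Lemma \ref{noloss},
\[ H(X|W_1) \geq \sigma-o(m), \qquad H(Y|W_2) \geq \sigma-o(m). \]
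Jointly with $W$, both $Y+Zu'_J$ and $X+Y$ are distributed as $Zu$. Therefore
\[ H(Y|W_1) \leq \sigma+\theta, \qquad H(X+Y|W_1) \leq \sigma+\theta. \]

We now argue as in the entropy form of the Balog--Szemer\'edi--Gowers theorem
\cite{T}. Let $Y_1,Y_2$ be conditionally independent copies of $Y$ given $W_2$.
Each of the pairs $(Y_1,Y_2)$ and $(X+Y_1,X+Y_2)$ determines $Y_1-Y_2$, and
together they determine $(X,Y_1,Y_2)$. Submodularity of entropy gives
\begin{eqnarray*}
H(Y_1-Y_2|W_1) & \leq & 4(\sigma+\theta)-H(X|W_1)-2H(Y|W_2)\\
& \leq & \sigma+4\theta+o(m).
\end{eqnarray*}
So $H(Y_1-Y_2|W_2)-H(Y|W_2)$ is small. Apply Theorem \ref{pfr} for each value
of $W_2$. This yields an additive subgroup $\cH$ of $R^m$, a function of $W_2$,
such that
\begin{equation} \label{subgroup}
H(Y \bmod \cH|W_2) \quad \mbox{and} \quad \E\log|\cH|-\sigma
\quad \mbox{are small.}
\end{equation}

{\it Step 2: the subgroup is nearly a submodule.} Fix $t \in \Gamma$, and let
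$N_0$ be as in Lemma \ref{spread}. Take $2N_0$ conditionally independent copies
of $u_Q$ given $(Z,W_2)$. Let $a$ be the sum of the first $N_0$ and $b$ the sum
of the rest. Let $(a',b')$ be a conditionally independent copy of $(a,b)$ given
$(Z,W_2,ta-b)$. Put $v=a-a'$, so that $tv=b-b'$.

The same construction applied to $\nu_Q$ produces a product law $\nu'$ for $v$.
By the chain rule, $v$ is near $\nu'$ given $(Z,W_2)$. In the construction from
$\nu_Q$, the coordinates $a_j,b_j$ are independent. Each takes every value in
some coset $x+\Gamma$ with probability at least $1/(2|R|)$. The pairs $(x,x)$
and $(x+1,x+t)$ give the same value of $ta_j-b_j$. So each factor of $\nu'$
gives mass at least $(2|R|)^{-4}$ to both $0$ and $1$. Lemma \ref{noloss}
therefore applies, and
\[ H(Zv|W_2) \geq \sigma-o(m). \]

On the other hand, $Zv$ and $tZv$ are each signed sums of $2N_0$ vectors
distributed, jointly with $W_2$, as $Y$. By (\ref{subgroup}) the conditional
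entropy of $Zv$ modulo $\cH \cap t^{-1}\cH$ is small. Hence
$\sigma-\E\log|\cH \cap t^{-1}\cH|$ is small, and so is
$\E\log[\cH:\cH \cap t^{-1}\cH]$. This holds for each $t \in \Gamma$. Let
$\cH^+$ be the submodule generated by $\cH$. By Lemma \ref{subring},
$\E\log|\cH^+|-\sigma$ is small.

{\it Step 3: the submodule is large.} Let $N=\{x \in R^Q: Zx \in \cH^+\}$. This
submodule is determined by $(Z,W_2)$, and $|N| \leq |\cH^+|$ because $Z$ is
invertible. By Lemma \ref{spread}(2) and (\ref{maxmass}),
\[ H(Y \bmod \cH|W_2) \geq H(u_Q \bmod N|Z,W_2)
\geq c\left(m-\ell-\E\log|\cH^+|\right)-o(m). \]
The left side is small. Hence $s=m-\sigma$ is small.
\end{proof}

\section{Congruences Fixing a Set of Basis Vectors} \label{fixing}

The goal here is to show that $g^0$ rarely lies in a small set, provided that
the set is invariant under the congruences which fix the basis vectors indexed
by $I_0$. One more lemma is needed.

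\begin{lemma} \label{rows} There is $\kappa_1>0$ such that the following holds
for large $m$. Let $I \subseteq [m]$ have size $k \leq \kappa_1m$. Let $V$ be
the module generated by the rows of a spread $(m-k) \times m$ matrix. Put
\[ \Sigma=\sum_{\chi}(1-\epsilon)^{\wt(\chi_{I^c})}, \]
summed over the characters $\chi$ of $R^m$ which are trivial on $V$. Then
$\E\Sigma^t \leq 2$ for $t=\lfloor \kappa_1m \rfloor$.
\end{lemma}

\begin{proof} Expand $\Sigma^t$ as a sum over sequences $\chi_1,\dots,\chi_t$.
Suppose that they generate a module $N$ of order $\rho$. By orthogonality of
characters, the chance that they are all trivial on $V$ is at most
\[ \Big( \rho^{-1}\sum_{\chi \in N}(1-\epsilon)^{\wt(\chi)} \Big)^{m-k}. \]

Replace $\chi_j$ by the trivial character whenever it lies in the module
generated by its predecessors. This does not increase the weight, and each
resulting sequence arises at most $\rho^t$ times. At most $\log_2\rho$ terms
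remain nontrivial. So including the coordinates in $I$ in their weights costs a
factor $\rho^{O(k)}$.

Now expand the displayed power. Use the $t+m-k$ characters as the rows of a
matrix $Y$, padded with trivial characters to be square of size $n=m+t$. This
gives
\[ \E\Sigma^t \leq \sum_{Y: \, \rho \leq |R|^t}
(1-\epsilon)^{\wt(Y)}\rho^{O(k+t)-n}. \]
By Lemma \ref{orbits}, $\rho^{-n} \leq d^{-n/2}$ and
$\rho \leq w \leq |R|^{2t}$, and there are $w^{O(t)}$ orbits for each $w$. If
$\kappa_1$ is small, Corollary \ref{weights} bounds the sum by
$1+\sum_{w \geq 2}w^{O(k+t)-cn} \leq 2$.
\end{proof}

For $I \subseteq S \subseteq [n]$, let $G(S,I)$ be the group of invertible
matrices $Z$ indexed by $S \times S$ with $Ze_i=e_i$ for all $i \in I$. Its
order satisfies
\[ \log|G(S,I)|=|S|(|S|-|I|)-O(1). \]
Let $U$ denote the uniform probability measure on $\Mat(n,R)$.

\begin{theorem} \label{avoid} There is $\kappa_0 \in (0,1/2]$ such that for
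every $\eta_0>0$ there is $c>0$ with the following property. Let $n$ be large,
let $g$ be spread, and let $|I_0| \leq \kappa_0n$. Suppose that
$\cS \subseteq \Mat(n,R)$ is invariant under congruence by $G([n],I_0)$ and
that $U(\cS) \leq e^{-\eta_0n^2}$. Then $\Prob(g^0 \in \cS) \leq e^{-cn^2}$.
\end{theorem}

\begin{proof} Put $\kappa=\min(\gamma/2,\kappa_1/3,1/6)$ and
$\kappa_0=\kappa/2$. If the theorem fails, there is a sequence of examples with
$n \rightarrow \infty$ and $\Prob(g^0 \in \cS)=e^{-o(n^2)}$. Let $x$ have the
law of $g^0$ conditioned to lie in $\cS$.

Write $x_S$ for the principal submatrix indexed by $S$. Let $\Delta(S)$ be the
divergence of $x_S$ from the law of $g^0_S$. Then $\Delta$ is increasing in
$S$, and $\Delta([n])=o(n^2)$. For pairs $(S,I)$ with
$S \cap I_0 \subseteq I \subseteq S$ define
\[ D(S,I)=|S|^2-H(Zx_SZ^T), \]
where $Z$ is uniform in $G(S,I)$ and independent of $x$. By invariance,
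$D([n],I_0) \geq -\log U(\cS)$. We obtain a contradiction by proving that
$D([n],I_0)=o(n^2)$.

First, conditioning on $x$ and using Lemma \ref{rg} with (\ref{tail}) gives
\begin{equation} \label{base}
D(S,\emptyset) \leq \E\log|O_{x_S}|+O(1)=o(n^2).
\end{equation}
This holds uniformly for $S$ disjoint from $I_0$.

Fix $\eta>0$, and choose $L \rightarrow \infty$ with $L\Delta([n])=o(n^2)$. Put
\begin{eqnarray*}
y(S,I) & = & |I|-2\kappa|S \setminus I_0|+\kappa n,\\
\Phi(S,I) & = & D(S,I)-L\Delta(S)-\eta n|S|-\kappa^{-2}y(S,I)_+^2,
\end{eqnarray*}
where $y_+=\max(y,0)$. We claim that for large $n$, a positive maximum of
$\Phi$ can only be attained with $I=\emptyset$. By (\ref{base}) this gives
$\max\Phi \leq o(n^2)$. Since $y([n],I_0) \leq 0$, it follows that
$D([n],I_0) \leq \eta n^2+o(n^2)$. As $\eta$ is arbitrary, the claim proves the
theorem.

{\it Consequences of maximality.} Suppose that along a subsequence a positive
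maximum is attained at $(S,I)$, with $i \in I$. As $D(S,I) \leq |S|^2$,
positivity forces $y(S,I)<\kappa|S|$. Hence $|I|+\kappa n<3\kappa|S|$, so
$|S|>n/3$ and $|I|<2\kappa|S|$. Put
\[ S_*=S \setminus \{i\}, \quad I_*=I \setminus \{i\}, \quad m=|S_*|, \quad
s=2\kappa^{-2}y(S_*,I_*)_+. \]
The difference $\alpha=y(S,I)-y(S_*,I_*)$ is $1$ if $i \in I_0$, and
$1-2\kappa$ otherwise.

Placing $i$ last, write
\[ x_S=\begin{pmatrix} x_* & u \\ b^T & * \end{pmatrix}, \qquad
Z=\begin{pmatrix} Z_* & 0 \\ v^T & 1 \end{pmatrix}. \]
Here $Z_*$ is uniform in $G(S_*,I_*)$, and $v$ is an independent uniform vector
supported on $S_* \setminus I_*$. With $\tilde{x}=Z_*x_*Z_*^T$, one has
\begin{equation} \label{block}
Zx_SZ^T=\begin{pmatrix} \tilde{x} & Z_*(x_*v+u) \\
(Z_*(x_*^Tv+b))^T & * \end{pmatrix}.
\end{equation}
In particular $D(S,I)-D(S_*,I_*) \leq 2m+1$. Maximality and the convexity of
$y_+^2$ give
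\begin{equation} \label{lower}
D(S,I)-D(S_*,I_*) \geq L(\Delta(S)-\Delta(S_*))+\eta n+\alpha s.
\end{equation}
Thus $\Delta(S)-\Delta(S_*)=o(n)$. Let $\nu_b,\nu_u$ be the laws of the parts
of $g^0$ corresponding to $b,u$. The chain rule yields
\begin{equation} \label{border}
\KL(b|x_* \, \| \, \nu_b)=o(n), \qquad \KL(u|x_*,b \, \| \, \nu_u)=o(n).
\end{equation}

We also have $\Phi(S_*,I_*) \geq \max\Phi-(2m+1)$. So for
$J \subseteq J_0=S_* \setminus I_*$,
\[ D(S_*,I_* \cup J)-D(S_*,I_*) \leq s|J|+\kappa^{-2}|J|^2+2m+1. \]
The columns $(Z_*)_J$ have entropy $m|J|-O(1)$. Given them, $Z_*$ is uniform on
a left coset of $G(S_*,I_* \cup J)$, so $\tilde{x}$ has conditional entropy
$m^2-D(S_*,I_* \cup J)$. Therefore
\[ H((Z_*)_J|\tilde{x})=m|J|-D(S_*,I_* \cup J)+D(S_*,I_*)-O(1). \]
This shows that (\ref{slope}) holds for $Z_*$, with
\[ W=\left(\tilde{x},\ Z_*(x_*^Tv+b),\ Z_*x_*v\right). \]

{\it The entropy of the last row.} Given $x_*$, the vector $x_*^Tv$ is uniform
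on the module $V$ generated by the rows of $x_*$ indexed by
$S_* \setminus I_*$. These indices lie outside $I_0$, so the corresponding rows
of $g^0$ are spread. Define $\Sigma$ from $V$ and $I_*$ as in Lemma \ref{rows}.
That lemma and (\ref{jensen}) give $\E\log\Sigma=o(n)$.

If $b$ were independent of $x_*$ with law $\nu_b$, Fourier inversion would
bound each conditional probability for $x_*^Tv+b$ by $|R|^{-m}\Sigma$. By
(\ref{maxmass}) and (\ref{border}),
\[ H(Z_*(x_*^Tv+b)|\tilde{x}) \geq H(x_*^Tv+b|x_*) \geq m-o(n). \]

{\it The entropy of the last column.} Given $\tilde{x}$ and $Z_*(x_*^Tv+b)$,
the entropy of $Z_*(x_*v+u)$ is at least $H(Z_*u|W)$. The pair $(Z_*,W)$ is a
function of $(Z_*,v,x_*,b)$, and $(Z_*,v)$ is independent of $x$. So
(\ref{border}) gives $\KL(u|Z_*,W \, \| \, \nu_u)=o(n)$.

If $i \notin I_0$, then $\nu_u$ is spread, and Proposition \ref{gain} gives
$H(Z_*u|W) \geq m-(1-\gamma)s-o(n)$. If $i \in I_0$, the factors of $\nu_u$
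indexed by $J_0$ are still spread. Lemma \ref{noloss}, with $\ell/m$ tending to
zero slowly enough, then gives $H(Z_*u|W) \geq m-s-o(n)$. Since
$2\kappa \leq \gamma$, in both cases
\[ H(Z_*u|W) \geq m-\alpha s-o(n). \]

Applying the chain rule to (\ref{block}) now gives
$D(S,I)-D(S_*,I_*) \leq \alpha s+o(n)$. This contradicts (\ref{lower}) and
proves the claim.
\end{proof}

\section{The Chance that $gg^{\tau}$ has a Given Canonical Form} \label{main}

The main theorems follow from the estimates above. We begin with congruence
classes over a ring.

\begin{theorem} \label{rings} There is $c>0$, depending only on
$R,\Gamma,\epsilon$, with the following property. Let $g$ be an $n \times n$
matrix over $R$ with independent spread entries. Then for every
$a \in GL(n,R)$ with $r(a) \leq cn$,
\[ \Prob(g \mbox{ is congruent to } a)=
\left(1+O(e^{-cn})\right)\frac{|GL(n,R)|}{|R|^{n^2}|O_a|}. \]
Conditionally on $g \in GL(n,R)$, this probability is $(1+O(e^{-cn}))/|O_a|$.
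The classes with $r(a)>cn$ have total probability $O(e^{-c'n^2})$ for some
$c'>0$.
\end{theorem}

\begin{proof} We may assume that $n$ is large. Take
$|I_0|=\lfloor \kappa_0n \rfloor$, with $\kappa_0$ from Theorem \ref{avoid}.
Let $f$ be the indicator function of the congruence class of $a$. Its mean
under $U$ is $p=|GL(n,R)|/(|R|^{n^2}|O_a|)$, and its Fourier expansion is
\[ f=p\sum_{\Omega}\frac{\overline{\varphi_{\Omega}(a)}}{|\Omega|} \,
\varphi_{\Omega}. \]
Let $\delta \leq \kappa_0$ be a small positive constant. Write $f=p+f_0+f_1$,
where $f_0$ collects the orbits with $2 \leq w \leq 2^{\delta n}$ and $f_1$
those with $w>2^{\delta n}$. The probability sought is
\[ p+\E \, \cE f_0(g^0)+\E \, \cE f_1(g^0). \]

Suppose that $r(a) \leq \delta n$. Combine Propositions \ref{gauss} and
\ref{small} with Lemma \ref{orbits}(3). The powers of $d$ cancel, and
\begin{equation} \label{f0}
\left(\E|\cE f_0(g^0)|^2\right)^{1/2} \leq
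p\sum_{2 \leq w \leq 2^{\delta n}}w^{O(\delta n)-c_1n} \leq p \, e^{-c_2n}.
\end{equation}
The last step holds for $\delta$ small enough, since $c_1$ does not depend on
$\delta$. Fix such a $\delta$. As $0 \leq \cE f \leq 1$, it also follows that
$\E|\cE f_1(g^0)|^2 \leq 4$.

The operator $\cE$ multiplies the character $Y$ by $\E Y(g^1)$. The Fourier
coefficients of $f$ are constant on orbits, and their squared absolute values
sum to $p \leq 1$. So Lemma \ref{large} gives
$\E_U|\cE f_1|^2 \leq e^{-4c_3n^2}$ for some $c_3>0$. Hence the set
\[ \cS=\{x: |\cE f_1(x)|>e^{-c_3n^2}\} \]
satisfies $U(\cS) \leq e^{-2c_3n^2}$. It is invariant under $G([n],I_0)$,
because $f_1$ is a congruence invariant and $Zg^1Z^T=g^1$ for $Z$ in that
group. By Theorem \ref{avoid} and the Cauchy--Schwarz inequality,
\[ |\E \, \cE f_1(g^0)| \leq e^{-c_3n^2}+2\,\Prob(g^0 \in \cS)^{1/2}
\leq e^{-c_4n^2}. \]

Lemma \ref{rg}(1) gives $p \geq |R|^{-4nr(a)-O(1)}$. So the last bound is at
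most $pe^{-n}$ if $r(a)/n$ is small enough. Together with (\ref{f0}) this
proves the first assertion.

By Lemma \ref{rg}(2), the excluded classes have probability $O(e^{-c'n^2})$,
both for $g$ and under $U$. Summing over classes then gives
\[ \Prob(g \in GL(n,R))=\left(1+O(e^{-cn})\right)|GL(n,R)|/|R|^{n^2}, \]
and the conditional statement follows.
\end{proof}

For example, Theorem \ref{rings} applies to uniform $0,1$ matrices modulo any
integer greater than one, with $\Gamma=R$.

Now let $R=F_q$. A rational canonical form in $GL(n,q)$ assigns a partition
$\lambda_{\phi}$ to each monic irreducible $\phi \neq z$, with
$\sum \deg(\phi)|\lambda_{\phi}|=n$. Let $\bar{\phi}$ be the monic polynomial
whose roots are the inverses of those of $\phi$. Call the form
{\it admissible} if
\begin{enumerate}
\item $\lambda_{\phi}=\lambda_{\bar{\phi}}$ for every $\phi$;
\item each even part of $\lambda_{z-1}$ occurs an even number of times;
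\item for $q$ odd, each odd part of $\lambda_{z+1}$ occurs an even number of
times.
\end{enumerate}

For a partition $\lambda$, let $m_i$ be the multiplicity of $i$, let
$o(\lambda)$ be the number of odd parts, and put
$n(\lambda)=\sum(i-1)\lambda_i$. Define
\[ B(z \pm 1,\lambda)=q^{n(\lambda)+|\lambda|/2 \pm o(\lambda)/2}
\prod_i \prod_{j=1}^{\lfloor m_i/2 \rfloor}(1-q^{-2j}), \]
using only the lower sign when $q$ is even. For the other $\phi$, put
$Q=q^{\deg(\phi)}$ and
\[ B(\phi,\lambda)=Q^{\sum_{h<i}hm_hm_i+\frac{1}{2}\sum_i(i-1)m_i^2}
\prod_i A_i. \]
Here $A_i$ is the order of the unitary group $U(m_i,Q^{1/2})$ if
$\phi=\bar{\phi}$, and is $|GL(m_i,Q)|^{1/2}$ otherwise.

\begin{theorem} \label{FGthm} {\rm (\cite[Theorem 4.2]{FG})} For $g$ uniform in
$GL(n,q)$, the canonical form of $gg^{\tau}$ is always admissible. Each
admissible form has probability $\prod_{\phi}1/B(\phi,\lambda_{\phi})$.
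\end{theorem}

\begin{theorem} \label{fields} Let $\xi$ be a nonconstant random element of
$F_q$. Let $g$ be an $n \times n$ matrix of independent copies of $\xi$,
conditioned to be invertible. The following are equivalent.
\begin{enumerate}
\item $\xi$ is not supported on a set $\alpha F_0+\beta$, with $F_0$ a proper
subfield and $\alpha,\beta \in F_q$.
\item There is $c>0$ such that, uniformly over admissible forms in which each
partition has at most $cn$ parts,
\[ \Prob\left(gg^{\tau} \mbox{ has canonical form } \{\lambda_{\phi}\}\right)
=\left(1+O(e^{-cn})\right)\prod_{\phi}\frac{1}{B(\phi,\lambda_{\phi})}. \]
\end{enumerate}
The second statement also holds for any spread matrix over $F_q$ conditioned to
be invertible.
\end{theorem}

\begin{proof} Suppose first that the entries are spread. Sum Theorem
\ref{rings} over the congruence classes of those $a$ for which $aa^{\tau}$ has
the given form. For these, $r(a)$ is the largest number of parts of any
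$\lambda_{\phi}$. The sum of $1/|O_a|$ is the probability of the form for
uniform $g$, which is given by Theorem \ref{FGthm}. This proves the last
assertion.

Assume (1). Multiplying $g$ by a nonzero scalar does not change $gg^{\tau}$, so
we may suppose that two values of $\xi$ differ by $1$. Let $\Gamma$ be the
additive group generated by the differences of values of $\xi$. The ring it
generates is a subfield, which by (1) is $F_q$. A character which is nontrivial
on $\Gamma$ is nonconstant on the support of $\xi$. So $\xi$ is spread for some
$\epsilon$, and (2) follows.

Suppose that (1) fails, and let $q_0=|F_0|$. Then $g=\alpha g_0+\beta J$, where
$\alpha \neq 0$, the matrix $g_0$ has entries in $F_0$, and $J$ is the all ones
matrix. For any $z$, the coranks of $g-zg^T$ and $g_0-zg_0^T$ differ by at most
one. The second corank is unchanged when $z$ is replaced by $z^{q_0}$. So the
eigenspaces of $gg^{\tau}$ for $z$ and $z^{q_0}$ have dimensions differing by
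at most two.

Let $z_0$ generate $F_{q^3}^*$, with minimal polynomial $\phi$. Then
$z_0^{q_0}$ is not a root of $\phi$, $\bar{\phi}$ or $z-1$. For $n \geq 20$
take $\lambda_{\phi}=\lambda_{\bar{\phi}}=(1,1,1)$. Take $\lambda_{z-1}$ to be
$(n-18)$ or $(n-19,1)$, according as $n$ is odd or even. This form is
admissible and has at most three parts in each partition, but it never occurs.
So (2) fails.
\end{proof}

{\bf Remark:} The range $cn$ cannot be enlarged to $n$ for any nonuniform
$\xi$. Put $p_2=\sum_t\Prob(\xi=t)^2$, so that $p_2>1/q$. Before conditioning,
$g$ is symmetric with probability $p_2^{n(n-1)/2}$. Given this, reveal the
diagonal entries in order. At each step at most one value makes the next
leading principal minor vanish, provided that the previous one is nonzero. Thus
\[ \Prob(gg^{\tau}=1) \geq p_2^{n(n-1)/2}e^{-O(n)}. \]
For uniform $g$ this probability is $O(q^{-n(n-1)/2})$.

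\section{Some Consequences for Symplectic Groups and Derangements}
\label{examples}

Throughout this section $g$ is a spread matrix conditioned to be invertible.
The first corollary covers all congruence invariant properties at once.

\begin{cor} \label{tv} Over any finite commutative ring, the law of the
congruence class of $g$ is within $O(e^{-cn})$, in total variation, of the
corresponding law for a uniform element of $GL(n,R)$.
\end{cor}

\begin{proof} Sum the errors in Theorem \ref{rings} over all classes.
\end{proof}

So over $F_q$, the limit laws and the asymptotic independence of the partitions
$\lambda_{\phi}(gg^{\tau})$ found in \cite[Theorem 7.3]{FG} hold for every
spread matrix. Also, in any permutation action of
$\langle GL(n,q),\tau \rangle$, the chance that $g\tau$ is a derangement is
within $O(e^{-cn})$ of the proportion of derangements in the coset
$GL(n,q)\tau$. The error does not depend on the action.

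For characteristic polynomials one gets a relative error with no exceptional
cases.

\begin{cor} \label{charpoly} Let $R=F_q$ and $n=2m+e$, with $e \in \{0,1\}$.
For a monic polynomial $f$ of degree $2m$, let $\pi(f)$ be the proportion of
elements of $Sp(2m,q)$ with characteristic polynomial $f$. Then, uniformly in
$f$, the chance that $gg^{\tau}$ has characteristic polynomial $(z-1)^ef$ is
$(1+O(\exp(-cn)))\,\pi(f)$.
\end{cor}

\begin{proof} For uniform $g$ the chance is exactly $\pi(f)$. Indeed, the
formula for $Sp(2m,q)$ in \cite[Corollary 5.3]{FG} differs from Theorem
\ref{FGthm} only in the factor at $z-1$. Sum the symplectic factor over the
allowed partitions of $2j$, and the factor $1/B(z-1,\lambda)$ over the allowed
partitions of $2j+e$. By the identities recalled in the proof of
\cite[Lemma 6.2]{FG}, both sums equal
$q^{-j}\prod_{i=1}^{j}(1-q^{-2i})^{-1}$.

In particular, if $\pi(f)=0$ then the polynomial never occurs. Otherwise it is
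the characteristic polynomial of an admissible form with at most two parts in
each partition. To see this, use a single part for $\phi \neq z-1$, and $(k)$
or $(k-1,1)$ for $z-1$. Lemma \ref{rg}(1) then gives $\pi(f) \geq q^{-8n}$. So
the classes excluded in Theorem \ref{rings} are negligible relative to
$\pi(f)$, and summing over the others proves the result.
\end{proof}

\noindent
{\bf Example} Let $p$ be a prime, and let $g$ be uniform among the $0,1$
matrices which are invertible modulo $p$. Put $m=\lfloor n/2 \rfloor$. By
Corollary \ref{charpoly}, $gg^{\tau}$ is unipotent modulo $p$ with probability
\[ \frac{1+O(e^{-cn})}{p^m(1-p^{-2})(1-p^{-4})\cdots(1-p^{-2m})}. \]
Summing instead over squarefree $f$, the chance that $gg^{\tau}$ is regular
semisimple is within $O(e^{-cn})$ of the proportion of regular semisimple
elements of $Sp(2m,p)$.

\end{document}
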